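\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{mydef}[teo]{Definition}

\title{A short proof of poly-freeness for large even Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20F36}

\begin{document}

\begin{abstract}
Using the length function of an auxiliary Coxeter group, we give a short proof of Blasco-Garc\'ia's theorems that an even Artin group is poly-free if it is large or if its graph is a triangle.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short and elementary proof of the poly-freeness of large even Artin groups.

Let $\Gamma$ be a finite simple graph in which each edge $\{u,v\}$ carries an even label $2k_{uv}\geq 2$. The \textbf{even Artin group} of $\Gamma$ is
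\[
A_\Gamma=\bigl\langle\, V(\Gamma) \bigm| (uv)^{k_{uv}}=(vu)^{k_{uv}} \text{ for each edge } \{u,v\}\,\bigr\rangle .
\]
It is \textbf{right-angled} if all $k_{uv}=1$, and \textbf{large} if all $k_{uv}\geq 2$.

We call a group $G$ \textbf{poly-free} if it has a finite series $1=G_0\leq G_1\leq\dots\leq G_n=G$ of normal subgroups of $G$ with free factors $G_{i+1}/G_i$. This is the stronger of the two definitions in use, also known as normally poly-free. If $N$ is a free normal subgroup of $G$ and $G/N$ is poly-free, then so is $G$. Poly-free groups are locally indicable, hence right-orderable, and Bestvina \cite{Bestvina} raised the question of which Artin groups are virtually poly-free.

Right-angled Artin groups are poly-free by work of Duchamp and Krob \cite{DK}, Howie \cite{Howie}, and Hermiller and \v{S}uni\'c \cite{HS}. Blasco-Garc\'ia, Mart\'inez-P\'erez and Paris \cite{BMP} extended this to even Artin groups of FC type. Wu \cite{Wu} simplified their proof and reduced the problem for even Artin groups to complete graphs. Virtual poly-freeness of triangle Artin groups is studied in \cite{JS,WY}. The two theorems that we prove here are due to Blasco-Garc\'ia \cite{Blasco}.

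\begin{thmx}\label{TA}
If $A_\Gamma$ is even and large, then it is poly-free.
\end{thmx}

\begin{thmx}\label{TB}
If $A_\Gamma$ is even and $\Gamma$ is a triangle, then $A_\Gamma$ is poly-free.
\end{thmx}

As far as we know, the only earlier proof of Theorem \ref{TA} is the one in \cite{Blasco}. We keep its outline, which has its roots in \cite{DK,BMP}: kill one generator, write down a presentation of the kernel, and use each relator to eliminate a generator. The difficulty is that two relators may compete for the same generator. In \cite{Blasco} these conflicts are located by a long study of geodesic words, based on the normal forms of Holt and Rees \cite{HR}, and are then resolved in a second round of Tietze transformations. The new ingredient here is an order on the generators of the kernel for which there are no conflicts. It comes from a Coxeter group with two generators for each Artin generator. (A different doubling of the generators appears in the work of Davis and Januszkiewicz \cite{DJ} on right-angled groups.) We use nothing about Artin groups except their definition.

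Section \ref{S2} recalls the textbook facts on Coxeter groups that we need, and in Section \ref{S3} we construct the order. Section \ref{S4} contains the presentation of the kernel and a standard criterion for freeness. Theorems \ref{TA} and \ref{TB} are deduced in Sections \ref{S5} and \ref{S6}.

\section{Descents in Coxeter groups}\label{S2}

Let $(W,S)$ be a Coxeter system with Coxeter matrix $m$ and length function $\ell$. A generator $s\in S$ is a \textbf{descent} of $w\in W$ if $\ell(ws)<\ell(w)$. For $w\in W$ and distinct $s,t\in S$ the following hold \cite[Sections 1.1, 1.4 and 2.4]{BB}.
\begin{itemize}
\item[(C1)] $\ell(ws)=\ell(w)\pm1$.
\item[(C2)] The subgroup $D=\langle s,t\rangle$ is dihedral of order $2m(s,t)$, and $\ell$ restricts to the word length of $D$ with respect to $\{s,t\}$.
\item[(C3)] The coset $wD$ contains an element $w'$ such that $\ell(w'd)=\ell(w')+\ell(d)$ for all $d\in D$.
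\end{itemize}
They have the following well-known consequence.

\begin{lem}\label{descents}
If $s\neq t$ are descents of $w$, then $m(s,t)<\infty$ and $t$ is a descent of $ws$.
\end{lem}

\begin{proof}
By (C3) we may assume that $w\in D$. The Cayley graph of $D$ is a line or a cycle of length $2m(s,t)\geq4$. Both neighbours of $w$ are closer to $1$ than $w$ is, so the graph is a cycle and $w$ is the vertex opposite to $1$. Hence $\ell(wst)=\ell(w)-2$.
\end{proof}

\section{A well-order on large even Artin groups}\label{S3}

Throughout this section $G$ is a large even Artin group whose graph has vertex set $V$. The elements of $L=V\sqcup V^{-1}$ are called \textbf{letters}. For $v\in V$, the letter $v$ is \textbf{positive}, the letter $v^{-1}$ is \textbf{negative}, and both have \textbf{name} $v$.

Let $W$ be the group with generators $s_x$, $x\in L$, and relations
\[
s_x^2=1\quad (x\in L),\qquad (s_us_{v^{-1}})^{k_{uv}}=(s_vs_{u^{-1}})^{k_{uv}}=1\quad(\{u,v\}\text{ an edge}).
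\]
As all $k_{uv}\geq2$, this is a Coxeter presentation. For distinct letters $x,y$ we have
\begin{equation}\label{finite}
m(s_x,s_y)<\infty\iff x\text{ and }y\text{ have opposite signs and adjacent names.}
\end{equation}
The rule $s_x\mapsto s_{x^{-1}}$ defines a length-preserving automorphism $w\mapsto\overline w$ of $W$ whose square is the identity. For $w\in W$ and $x\in L$ put $w\cdot x=\overline{ws_x}$. Then
\[
(w\cdot x)\cdot y=w\,s_xs_{y^{-1}}\qquad(x,y\in L).
\]
Thus $x$ and $x^{-1}$ act as inverse permutations of $W$, and for each edge $\{u,v\}$ both $(uv)^{k_{uv}}$ and $(vu)^{k_{uv}}$ act trivially. So we have a right action of $G$ on the set $W$.

\begin{mydef}
The \textbf{height} of $g\in G$ is $h(g)=\ell(1\cdot g)$.
\end{mydef}

\begin{lem}\label{height}
Let $g\in G$ and let $x,y$ be distinct letters.
\begin{enumerate}
\item The sequence $h(gx^j)$, $j\in\mathbb Z$, changes by $\pm1$ at each step and has no local maximum.
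\item If $h(gx)<h(g)$ and $h(gy)<h(g)$, then $x$ and $y$ have opposite signs and adjacent names, and
\[
h(gx^j)=h(gy^j)=h(g)+j-2\qquad\text{for all }j\geq1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $w=1\cdot g$, so that
\[
h(g)=\ell(w),\qquad h(gx)=\ell(ws_x),\qquad h(gx^2)=\ell(ws_xs_{x^{-1}}).
\]

(1) By (C1), $h(gx)=h(g)\pm1$. No vertex is adjacent to itself, so $m(s_x,s_{x^{-1}})=\infty$. By Lemma \ref{descents}, $h(gx)$ and $h(gx^{-1})$ are not both smaller than $h(g)$. The same applies to every $gx^j$ in place of $g$.

(2) Both $s_x$ and $s_y$ are descents of $w$. By Lemma \ref{descents} and \eqref{finite}, $x$ and $y$ have opposite signs and adjacent names, and $s_y$ is a descent of $ws_x$. Now $y$ and $x^{-1}$ are distinct letters of the same sign, so $m(s_y,s_{x^{-1}})=\infty$. By Lemma \ref{descents} again, $s_{x^{-1}}$ is not a descent of $ws_x$, that is, $h(gx^2)>h(gx)=h(g)-1$. By (1), the sequence $h(gx^j)$ then increases by $1$ at each step from $j=1$ on. The argument for $y$ is symmetric.
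\end{proof}

We break ties in height with the exponent sum, that is, the homomorphism $\sigma\colon G\to\mathbb Z$ sending every $v\in V$ to $1$. Fix a well-order $\prec$ on the set $G$ such that $f\prec g$ whenever
\[
h(f)<h(g),\qquad\text{or}\qquad h(f)=h(g)\ \text{ and }\ |\sigma(f)|<|\sigma(g)|.
\]
To obtain one, well-order each fibre of $(h,|\sigma|)\colon G\to\mathbb N^2$ arbitrarily and arrange the fibres lexicographically.

A \textbf{segment} is a set $\{g,gx,\dots,gx^k\}$ with $g\in G$, $x\in L$ and $k\geq1$. Its \textbf{ends} are $g$ and $gx^k$. Its $k+1$ elements are distinct, since their exponent sums are.

\begin{prop}\label{order}
The order $\prec$ has the following properties.
\begin{enumerate}
\item The largest element of a segment is one of its ends.
\item Let $x,y$ be distinct letters. If $g$ is the largest element of both segments $\{g,gx,\dots,gx^k\}$ and $\{g,gy,\dots,gy^l\}$, then $x$ and $y$ have adjacent names and $k+l\leq3$.
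\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{height}(1), an element other than the ends has a neighbour in the segment of greater height.

(2) No element of the two segments is higher than $g$. In particular $h(gx)=h(gy)=h(g)-1$, so Lemma \ref{height}(2) applies. It shows that the names are adjacent and that $k,l\leq2$. Suppose that $k=l=2$. Then $gx^2$ and $gy^2$ have the same height as $g$. As $x$ and $y$ have opposite signs, the exponent sums of these two elements are $\sigma(g)+2$ and $\sigma(g)-2$, in some order. One of these numbers exceeds $\sigma(g)$ in absolute value, so $g\prec gx^2$ or $g\prec gy^2$, a contradiction.
\end{proof}

\section{The kernel of a retraction}\label{S4}

Let $A_\Gamma$ be an even Artin group, $r$ a vertex of $\Gamma$, and $G=A_{\Gamma\setminus\{r\}}$. Since the labels are even, sending $r$ to $1$ and fixing the other vertices defines an epimorphism $A_\Gamma\to G$. Let $K$ be its kernel. The following is the Reidemeister--Schreier presentation of $K$; compare \cite[Section 2.3]{BMP} and \cite[Section 4]{Blasco}.

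\begin{lem}\label{presentation}
The group $K$ has a presentation with generators $r_g$, $g\in G$, and relators
\[
R(f,b)=\bigl(r_f\,r_{fb}\cdots r_{fb^{k-1}}\bigr)\bigl(r_{fb}\,r_{fb^2}\cdots r_{fb^{k}}\bigr)^{-1},
\]
where $f\in G$, $b$ is a vertex adjacent to $r$, and $k=k_{rb}$.
\end{lem}

\begin{proof}
We have $G*\langle r\rangle=F\rtimes G$, where $F$ is free on the elements $r_g=grg^{-1}$. In this group
\[
(rb)^k=r_1r_b\cdots r_{b^{k-1}}\,b^k,\qquad (br)^k=r_br_{b^2}\cdots r_{b^k}\,b^k .
\]
Hence $A_\Gamma$ is the quotient of $F\rtimes G$ by the normal closure $M$ of the elements $R(1,b)\in F$, and $K=F/M$. As a normal subgroup of $F$, $M$ is generated by the conjugates $fR(1,b)f^{-1}=R(f,b)$.
\end{proof}

The next lemma is the usual elimination of generators, in a form that allows infinitely many relators.

\begin{lem}\label{elimination}
Let $X$ be a well-ordered set and $(R_i)_{i\in I}$ a family of non-empty words in $X^{\pm1}$. Let $x_i$ be the largest generator involved in $R_i$. Suppose that exactly one letter of $R_i$ is $x_i^{\pm1}$, and that $x_i\neq x_j$ for $i\neq j$. Then the group $\langle X\mid R_i,\ i\in I\rangle$ is free.
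\end{lem}

\begin{proof}
Let $\phi$ be the endomorphism of the free group $F$ on $X$ that sends each $x_i$ to $R_i$ and fixes the other generators. Write $F_{<x}$ and $F_{\leq x}$ for the subgroups generated by $\{y\in X\mid y<x\}$ and $\{y\in X\mid y\leq x\}$. For every $x\in X$ we have $\phi(x)=ux^{\pm1}v$ with $u,v\in F_{<x}$.

If $\phi$ restricts to an automorphism of $F_{\leq y}$ for all $y<x$, then it restricts to an automorphism of their increasing union $F_{<x}$. By the form of $\phi(x)$, it then restricts to an automorphism of $F_{\leq x}=F_{<x}*\langle x\rangle$. By transfinite induction this holds for all $x$, so $\phi$ is an automorphism of $F$. Thus the $R_i$ are part of a basis of $F$.
\end{proof}

\section{Poly-freeness in the large case}\label{S5}

We keep the notation of Section \ref{S4}. With Theorem \ref{TB} in mind, we allow some edges at $r$ to have label $2$.

\begin{prop}\label{free}
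Suppose that $G=A_{\Gamma\setminus\{r\}}$ is large and that $k_{rb}+k_{rc}\geq4$ for every triangle $\{r,b,c\}$ of $\Gamma$. Then $K$ is free.
\end{prop}

\begin{proof}
Order the generators $r_g$ of Lemma \ref{presentation} by the well-order $\prec$ on $G$. We check the two hypotheses of Lemma \ref{elimination}.

The generators in $R(f,b)$ are indexed by the segment $\{f,fb,\dots,fb^{k}\}$, where $k=k_{rb}$. By Proposition \ref{order}(1) its largest element $g$ is an end, so $r_g$ occurs exactly once in $R(f,b)$.

Put $x=b$ if $g=f$, and $x=b^{-1}$ if $g=fb^k$. The segment is then $\{g,gx,\dots,gx^{k}\}$, and the pair $(g,x)$ determines $(f,b)$. So another relator $R(f',c)$ with largest generator $r_g$ would give a segment $\{g,gy,\dots,gy^{l}\}$ with largest element $g$, where $y=c^{\pm1}\neq x$ and $l=k_{rc}$. By Proposition \ref{order}(2), $\{r,b,c\}$ would be a triangle with $k_{rb}+k_{rc}\leq3$, contrary to the hypothesis.
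\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
We use induction on the number of vertices, starting from the trivial group. If $A_\Gamma$ is large, Proposition \ref{free} applies to any vertex $r$. So $K$ is free, and $A_\Gamma/K\cong A_{\Gamma\setminus\{r\}}$ is poly-free by induction.
\end{proof}

\section{Poly-freeness for triangle graphs}\label{S6}

One triangle needs a separate argument. The splitting that we use for it is due to Squier \cite{Squier} (see also Jankiewicz \cite{Jankiewicz}), and we include its short derivation.

\begin{lem}\label{244}
The Artin group of the triangle with labels $(2,4,4)$ is poly-free.
\end{lem}

\begin{proof}
The group is $A=\langle a,b,c\mid (ab)^2=(ba)^2,\ (ac)^2=(ca)^2,\ bc^{-1}=c^{-1}b\rangle$. In terms of $x=ab$ and $y=ac$,
\[
A=\langle a,x,y\mid a^{-1}x^2a=x^2,\ \ a^{-1}y^2a=y^2,\ \ a^{-1}(xy^{-1})a=y^{-1}x\rangle .
\]
Let $F$ be the free group on $x,y$ and $E$ its subgroup of elements of even length. The Schreier basis of $E$ for the transversal $\{1,y\}$ is $\{xy^{-1},yx,y^2\}$. Since $x^2=(xy^{-1})(yx)$ and $yx=y^2(y^{-1}x)$, both $\{x^2,y^2,xy^{-1}\}$ and $\{x^2,y^2,y^{-1}x\}$ are bases of $E$. So $A$ is an HNN extension of $F$ with stable letter $a$. In particular $F$ embeds in $A$, and conjugation by $a$ induces an automorphism of $E$ that preserves the exponent sum in $x$ and $y$.

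Let $N\leq E$ be the kernel of the map $F\to\mathbb Z$ given by $x,y\mapsto1$. It is free, and it is normalized by $F$ and by $a$, so it is normal in $A$. As $N$ is the normal closure of $xy^{-1}$, the quotient $A/N$ is obtained by setting $b=c$. Thus $A/N=\langle a,b\mid(ab)^2=(ba)^2\rangle$, which is poly-free by Theorem \ref{TA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Let the labels be $2k_1\leq2k_2\leq2k_3$, and let $r$ be the vertex opposite the edge with label $2k_2$. The group $G=A_{\Gamma\setminus\{r\}}$ is $\mathbb Z^2$ or is large, so it is poly-free.

If $k_2=1$, then also $k_1=1$, so $A_\Gamma=\mathbb Z\times\langle a,b\mid(ab)^{k_3}=(ba)^{k_3}\rangle$. The second factor is again $\mathbb Z^2$ or large, so $A_\Gamma$ is poly-free. If $k_2\geq2$ and $k_1+k_3\geq4$, then $K$ is free by Proposition \ref{free}, so $A_\Gamma$ is poly-free. The only case left is $(k_1,k_2,k_3)=(1,2,2)$, which is Lemma \ref{244}.
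\end{proof}

\end{document}
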